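\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\title[Khovanov homology in thickened surfaces and Hochschild homology]{Khovanov homology in thickened surfaces, Hochschild homology, and gluing along arcs and circles}
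\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{AGW}, Auroux--Grigsby--Wehrli identified one summand of the sutured Khovanov homology of an annular braid closure with a Hochschild homology group. Beliakova--Putyra--Wehrli later did the same for all of annular Khovanov homology. We prove the corresponding theorem, over $\Z$, for links in any thickened compact oriented surface, cut along any system of arcs and noncontractible circles. The one exception is the closed torus, where the statement is false but becomes true with twisted coefficients.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{APS}, Asaeda--Przytycki--Sikora carried Khovanov's link homology \cite{Kh} over to links in a thickened surface, $\Sigma\times I$. Winkeler \cite{Win} found a second extension for disks with holes. Li--Xie--Zhang \cite{LXZ} then placed both in a one-parameter family, $\Sigma\Kh_t$, defined for every oriented surface. The value $t=0$ gives the first theory, and $t=1$ extends the second. All invertible values of $t$ give isomorphic groups, and we write
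\[\Kh(L):=\Sigma\Kh_1(L;\Z).\]
The parameter plays no role on a disk, an annulus, or a torus. In particular, on an annulus $\Kh(L)$ is sutured annular Khovanov homology.

In \cite[Thm.~5.1]{AGW}, Auroux--Grigsby--Wehrli cut the annulus along a radial arc. They proved, over $\Z/2\Z$, that the next-to-top annular grading of the homology of a closed braid is the Hochschild homology of its Khovanov--Seidel bimodule \cite{KS}. They conjectured that the remaining gradings arise in the same way from the algebras $A^{k,n-k}$ of Chen--Khovanov \cite{CK} and Stroppel \cite{Str}. Beliakova--Putyra--Wehrli \cite{BPW} proved this conjecture for all tangles and gave a quantum deformation of it. Lawson--Lipshitz--Sarkar \cite{LLS} lifted it to spectra. These results concern links in a solid torus.

The purpose of this paper is to remove the restrictions on the surface and on the cut. A \emph{cut system} $Z\subset\Sigma$ is a nonempty collection of disjoint properly embedded arcs and noncontractible circles. To a cut system with marked points we attach an algebra $A_Z$ of finite rank over $\Z$. It is a tensor product, with one Chen--Khovanov algebra for each arc and one annular arc algebra for each circle. To a tangle $T$ in the cut-open thickened surface we attach a bounded complex $\cM_T$ of $A_Z$--bimodules, well-defined up to quasi-isomorphism. We prove:

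\begin{maintheorem}
Let $\Sigma$ be a compact connected oriented surface other than the closed torus, and $Z\subset\Sigma$ a cut system. If $T$ is obtained by cutting an oriented link $L\subset\Sigma\times I$ along $Z\times I$, then
\[\Kh(L)\cong HH(A_Z,\cM_T).\]
\end{maintheorem}

Section~\ref{sec:main} gives the precise version, with gradings and arbitrary coefficients. The case of an annulus and a radial arc is the conjecture of \cite{AGW}, and our proof does not rely on that case. Any surface with boundary can be cut into disks, so the theorem expresses its link homology through invariants of tangles in balls. For separating $Z$ it is a pairing theorem. It also covers closed surfaces of genus at least two, although the algebra of a circle can have infinite global dimension.

Theorem~\ref{thm:main} is a Khovanov counterpart of the general self-gluing theorem in bordered sutured Floer homology (\cite{LOT}, \cite[Sec.~6]{AGW}). Hogancamp--Rose--Wedrich \cite{HRW} have studied a different gluing problem, in which dg categories attached to surfaces are assembled from polygons.

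Section~\ref{sec:further} shows that two features of the statement are forced. The theorem fails on the closed torus, where we prove a version twisted by a formal variable. It also cannot hold for Asaeda--Przytycki--Sikora homology with its quantum grading, whatever modules over $A_Z$ are assigned to the two sides of a separating cut. That homology is instead the first page of a spectral sequence converging to $HH(A_Z,\cM_T)$. We end with an equivariant version, which identifies Akhmechet's equivariant annular homology \cite{Akh} with Hochschild homology.

The proof is by degeneration. If every region of a crossingless tangle is punctured, its bimodule splits into products of left and right cell modules, and these are orthogonal under $\Tor$. The punctures are then filled in by a graded Nakayama argument. The variable that records them can be given positive degree unless $\Sigma$ is the closed torus.

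Several of the tools come from earlier work. Filtrations by punctures appear in \cite{Rob,Win}. We check signs in a basis of the kind introduced by Lee \cite{Lee}, using Bar-Natan's parameter $h$ \cite{BN05}. Cup diagrams and cell modules follow Brundan--Stroppel \cite{BS}, and annular versions were studied by Anno--Nandakumar \cite{AN} and Ehrig--Tubbenhauer \cite{ET}. Our gluing map is modeled on Khovanov's multiplication \cite{Kh02} and on the annular map in \cite{LLS}.

\section{Topological preliminaries}

All surfaces are compact and oriented, and have no sphere components. (A sphere contains no cut system.)

A \emph{curve} $C$ in a surface is a compact properly embedded $1$--manifold, with an orientation prescribed near each endpoint. A \emph{state} of $C$ is an orientation extending these prescriptions. A component $\gamma$ is \emph{trivial} if it is a circle bounding a disk, $\DD_\gamma$. Arcs and noncontractible circles are \emph{nontrivial}. We write $\one$ for the counterclockwise state of a trivial circle, which has $\DD_\gamma$ on its left, and $x$ for the clockwise state.

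A \emph{band} $\beta$ is an embedded rectangle meeting $C$ in two opposite sides, its \emph{feet}. Replacing the feet by the other two sides gives a curve $C_\beta$, for which the same rectangle is the \emph{dual band}, $\beta^*$. An orientation $o$ of $C$ is \emph{compatible} with $\beta$ if $\beta$ lies to its right at both feet, or to its left at both feet. It then induces an orientation $o_\beta$ of $C_\beta$, which has $\beta^*$ on the other side.

We call $\beta$ \emph{twisted} if no orientation is compatible with it. This means that it is attached to opposite sides of one component. The surgery then produces one component, and $\beta^*$ is also twisted. Neither component is trivial, since trivial circles separate.

Let $Z\subset\Sigma$ be a cut system with a finite set $\Delta$ of interior marked points. Orient $Z$, and draw an oriented neighborhood $Z\times[-1,1]$ with $Z$ running from left to right. The cut-open surface $\Sigma_Z$ has a \emph{bottom} and a \emph{top} copy of $Z$ in its boundary. A \emph{flat tangle} $T\subset\Sigma_Z$ is obtained by cutting a curve $\widehat T\subset\Sigma$ that agrees with $\Delta\times[-1,1]$ near $Z$.

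A \emph{weight} is a labeling of $\Delta$ by $\wedge$ (up) and $\vee$ (down). An orientation $o$ of $T$ has a bottom weight $\lambda(o)$ and a top weight $\mu(o)$. We always require $o$ to respect the prescriptions at the endpoints of $\widehat T$, if there are any.

\begin{definition}
A labeling of finitely many points of $Z$ by $\wedge$ and $\vee$ is a \emph{ray pattern} if it reads $\wedge\cdots\wedge\vee\cdots\vee$ along each arc of $Z$ and is constant along each circle. Either string may be empty.

A \emph{cup diagram} $a\subset Z\times[-1,0]$ consists of disjoint \emph{cups}, which join pairs of points of $\Delta\times\{0\}$, and vertical \emph{rays}, which join the remaining points to $Z\times\{-1\}$. The rays are directed according to a ray pattern. We consider cup diagrams up to isotopy of the cups, and write $|a|$ for the number of cups. The \emph{cap diagram} $\bar a\subset Z\times[0,1]$ is the mirror image of $a$, with the same labels on its rays.
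\end{definition}

Each cup cuts off a unique half-disk, so it has a left and a right end, even when $Z$ is a circle. A weight \emph{orients} $a$ if it agrees with the rays and gives the two ends of each cup different labels. A cup or cap is \emph{counterclockwise} if its left end is labeled $\vee$.

Given a weight $\lambda$, repeatedly join a point labeled $\vee$ to the next unused point on its right, whenever that point is labeled $\wedge$. On a circle this is done cyclically. The points left over form a ray pattern. We obtain a cup diagram $a_\lambda$, oriented by $\lambda$ with all cups counterclockwise.

The states of the curve $a\bar b\subset Z\times[-1,1]$ correspond to the weights $\nu$ that orient both $a$ and $b$. We denote them by $(a\,\nu\,\bar b)$.

\begin{lemma}\label{lem:circles}
\begin{enumerate}
\item[(a)] Suppose an oriented trivial circle $\gamma$ meets a cut system transversely in a nonempty ray pattern. Then $\gamma$ is clockwise.
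\item[(b)] Suppose a trivial circle $\gamma$ of $a\bar b$ is oriented so that all its caps are counterclockwise. Then $\gamma$ is counterclockwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebraic intersection of $\gamma$ with each component of the cut system is zero. Hence $\gamma$ misses the circles, and on any arc that it meets, the leftmost intersection is labeled $\wedge$. The arc begins outside $\DD_\gamma$, so at this point $\DD_\gamma$ lies to the right of $\gamma$.

(b) A point just above an outermost cap of $\gamma$ can be joined to $Z\times\{1\}$ in the complement of $\gamma$. So $\DD_\gamma$ lies below this cap, which is its left side.
\end{proof}

\section{Algebraic preliminaries}

Let $A$ be an algebra, free of finite rank over a commutative ground ring. For an $A$--bimodule $M$, we denote by $CC(A,M)=\bigoplus_{j\ge0}M\ot A^{\ot j}$ the Hochschild complex and by $HH(A,M)$ its homology. The group $HH_0(A,M)$ is the \emph{coinvariant quotient},
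\[\cQ(M):=M/\langle \alpha m-m\alpha\rangle.\]
For a bounded cochain complex $M$ of bimodules we take the total complex, with $M^i\ot A^{\ot j}$ in degree $i-j$, and we apply $\cQ$ termwise.

Suppose $V$ is a left module and $W$ a right module, both free over the ground ring. Then $CC(A,V\ot W)$ is the two-sided bar complex, so
\begin{equation}\label{eq:HHTor}
HH_j(A,V\ot W)=\Tor^A_j(W,V).
\end{equation}

\begin{lemma}\label{lem:Nak}
Let $E=(\cdots\to E_1\to E_0)$ be a complex of finitely generated free $\Z[U]$--modules such that $E/UE$ is acyclic. Then $E\ot_{\Z[U]}\Z[[U]]$ is acyclic. Moreover, $E$ is contractible if either
\begin{enumerate}
\item[(a)] $E$ is a complex of $\R$--graded modules with $\deg U>0$, or
\item[(b)] $E[U^{-1}]$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
By the long exact sequence, $U$ acts bijectively on each finitely generated module $H_j(E)$. The first claim follows from the flatness of $\Z[[U]]$ and Nakayama's lemma. In case (a), a nonzero element of least degree could not be a multiple of $U$. In case (b), $H_j(E)=H_j(E)[U^{-1}]=0$. In both cases $E$ is acyclic. Since it is free and bounded on the right, it is contractible.
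\end{proof}

The next lemma needs no ordering of its index set. This is what allows us to cut along circles.

\begin{lemma}\label{lem:Tor}
Let $A$ be a ring. For each $\lambda$ in a finite set, suppose we are given an idempotent $e_\lambda$ and an exact sequence of left modules
\[0\to K_\lambda\to Ae_\lambda\to V(\lambda)\to0.\]
Fix an index $\mu$ and a right module $W$, and assume:
\begin{enumerate}
\item[(i)] $K_\lambda$ has a finite filtration whose subquotients are the $V(\nu)$ for $\nu$ in a set $S_\lambda$, each occurring once, where $\lambda\notin S_\lambda$;
\item[(ii)] $We_\lambda\cong\Z$ whenever $\mu\in S_\lambda\cup\{\lambda\}$;
\item[(iii)] $W\ot_AV(\lambda)=0$ for $\lambda\ne\mu$.
\end{enumerate}
Then $We_\mu\to W\ot_AV(\mu)$ is an isomorphism, and $\Tor_j^A(W,V(\lambda))=0$ for all $\lambda$ and all $j>0$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[0\to\Tor_1^A(W,V(\lambda))\to W\ot_AK_\lambda\to We_\lambda\to W\ot_AV(\lambda)\to0.\]
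If $\mu\notin S_\lambda$, then $W\ot_AK_\lambda=0$ by (i), (iii) and right exactness. So $\Tor_1$ vanishes, and the case $\lambda=\mu$ gives the first claim.

If $\mu\in S_\lambda$, right exactness shows that $W\ot_AK_\lambda$ is a quotient of $W\ot_AV(\mu)\cong\Z$. It surjects onto $We_\lambda\cong\Z$ by (iii). This surjection must be injective, so $\Tor_1$ again vanishes.

For $j\ge2$ we have $\Tor_j^A(W,V(\lambda))\cong\Tor_{j-1}^A(W,K_\lambda)$. This is zero by (i) and induction on $j$.
\end{proof}

\section{Khovanov homology in thickened surfaces and tangle bimodules}

\subsection{Saddle maps}\label{sec:saddles}
Let $F(C)$ be the free abelian group on the states of a curve $C$. We extend the saddle maps of \cite{LXZ} to curves with endpoints, and introduce two auxiliary variables, $U$ and $h$.

Fix a finite set $P$ of interior \emph{basepoints}, avoided by all curves and bands. For a trivial circle put $u_\gamma:=U^{|P\cap\DD_\gamma|}$. Let $\cL(C)$ be the free $\Z[U,h^{\pm1}]$--module on symbols $[o]$, one for each state.

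Choose a \emph{reference orientation} $r$ of $C$, which need not be a state. Put $\epsilon_\gamma=1$ if $r$ is counterclockwise on the trivial circle $\gamma$, and $\epsilon_\gamma=-1$ otherwise. Define an embedding $\iota_r:F(C)[U,h]\to\cL(C)$, one component at a time, by
\begin{equation}\label{eq:iota}
\one\mapsto[\one]+\epsilon_\gamma u_\gamma h^{-1}[x],\qquad x\mapsto[x],\qquad y\mapsto[y].
\end{equation}
Here $y$ is any state of a nontrivial component.

If $r$ is compatible with a band $\beta$, put $\epsilon_\beta=1$ when $\beta$ is on the right of $r$, and $\epsilon_\beta=-1$ otherwise. Define $\cL_\beta:\cL(C)\to\cL(C_\beta)$ by
\begin{equation}\label{eq:L}
\cL_\beta[o]:=\begin{cases}
[o_\beta]&\text{if $\beta$ is on the right of $o$,}\\
\epsilon_\beta h\,[o_\beta]&\text{if $\beta$ is on the left of $o$,}\\
0&\text{if $o$ is not compatible with $\beta$.}
\end{cases}
\end{equation}

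\begin{lemma}\label{lem:table}
The map $\cL_\beta$ carries the image of $\iota_r$ into the image of $\iota_{r_\beta}$. On the components involved, the induced map is given by the following list. In (1)--(4) we write $\kappa=\epsilon_\gamma h$, $u=u_\gamma$ and $u_i=u_{\gamma_i}$. The first line is the merge and the second is the split.
\begin{enumerate}
\item Trivial circles $\gamma_1,\gamma_2$ with disjoint disks $\longleftrightarrow$ a trivial circle $\gamma$:
\begin{gather*}
\one\ot\one\mapsto\one,\quad \one\ot x\mapsto u_1x,\quad x\ot\one\mapsto u_2x,\quad x\ot x\mapsto\kappa x;\\
\one\mapsto u_2\,\one\ot x+u_1\,x\ot\one-\kappa\,\one\ot\one,\quad x\mapsto x\ot x.
\end{gather*}
\item Trivial circles $\gamma_1,\gamma_2$ with $\gamma_2\subset\DD_{\gamma_1}$ $\longleftrightarrow$ a trivial circle $\gamma$:
\begin{gather*}
\one\ot\one\mapsto u_2\one,\quad \one\ot x\mapsto ux-\kappa\one,\quad x\ot\one\mapsto x,\quad x\ot x\mapsto0;\\
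\one\mapsto\one\ot x+u\,x\ot\one,\quad x\mapsto u_2\,x\ot x+\kappa\,x\ot\one.
\end{gather*}
\item A trivial circle $\gamma$ and a nontrivial component $\longleftrightarrow$ a nontrivial component:
\begin{gather*}
\one\ot y_R\mapsto y,\quad x\ot y_R\mapsto0,\quad \one\ot y_L\mapsto uy,\quad x\ot y_L\mapsto\kappa y;\\
y_R\mapsto x\ot y,\quad y_L\mapsto(ux-\kappa\one)\ot y.
\end{gather*}
The subscript gives the side on which $\beta$ lies, and $y$ is the inherited state.
\item Two nontrivial circles $\longleftrightarrow$ a trivial circle $\gamma$:
\begin{gather*}
o_R\mapsto x,\quad o_L\mapsto ux-\kappa\one,\quad\text{the other two states}\mapsto0;\\
\one\mapsto o_L+u\,o_R,\quad x\mapsto\kappa\,o_R.
\end{gather*}
Here $o_R$ and $o_L$ have the merging band on their right and left, respectively.
\item No trivial circle is involved, before or after the surgery: formula \eqref{eq:L}, without the brackets.
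\end{enumerate}
\end{lemma}

\begin{proof}
If two of the three circles in a merge or split are contractible, so is the third. The disks of two disjoint trivial circles are disjoint or nested. So the list is complete.

We have $\epsilon_{\beta^*}=-\epsilon_\beta$. A band attached to a trivial circle from outside has the sign of that circle, and one attached from inside has the opposite sign. The merging bands in (1) and (3) and the splitting bands in (2) and (4) are attached from outside. It follows that $\epsilon_{\gamma_1}=\epsilon_{\gamma_2}=\epsilon_\gamma$ in (1), and $\epsilon_{\gamma_1}=-\epsilon_{\gamma_2}=\epsilon_\gamma$ in (2). Also $u=u_1u_2$ in (1), and $u_1=uu_2$ in (2). The nonzero values of $\cL_\beta$ are therefore
\[
\begin{array}{lllll}
(1)&[\one\one]\mapsto[\one],&[xx]\mapsto\kappa[x];&[\one]\mapsto-\kappa[\one\one],&[x]\mapsto[xx];\\
(2)&[\one x]\mapsto-\kappa[\one],&[x\one]\mapsto[x];&[\one]\mapsto[\one x],&[x]\mapsto\kappa[x\one];\\
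(3)&[\one y_R]\mapsto[y],&[xy_L]\mapsto\kappa[y];&[y_R]\mapsto[xy],&[y_L]\mapsto-\kappa[\one y];\\
(4)&[o_R]\mapsto[x],&[o_L]\mapsto-\kappa[\one];&[\one]\mapsto[o_L],&[x]\mapsto\kappa[o_R].
\end{array}
\]
Substituting \eqref{eq:iota} gives the stated formulas. For example, the split in (1) sends $\one$ to
\[-\kappa(\one-u_1\kappa^{-1}x)\ot(\one-u_2\kappa^{-1}x)+u_1u_2\kappa^{-1}x\ot x,\]
and the terms in $\kappa^{-1}$ cancel.
\end{proof}

At $h=0$ these formulas do not depend on $r$. They define the \emph{saddle map}
\[F^U_\beta:F(C)[U]\to F(C_\beta)[U].\]
For a twisted band we put $F^U_\beta:=0$. We use two specializations.
\begin{itemize}
\item At $U=1$ we get maps $F_\beta$ that ignore $P$. Rules (1) and (2) become Khovanov's. Rule (3) becomes $\one\ot y\mapsto y$, $x\ot y\mapsto0$, $y\mapsto x\ot y$. Rule (5) sends $o$ to $o_\beta$ if $\beta$ is on its right, and to zero otherwise. On closed curves, these are exactly the maps of \cite[Sec.~3]{LXZ} with parameter $1$.
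\item At $U=0$, formula \eqref{eq:iota} treats a circle enclosing a basepoint as nontrivial. So we get the maps $F_\beta$ of the surface with a small disk removed around each basepoint.
\end{itemize}

For closed curves and $U=1$, the next lemma is proved by a different method in \cite[Sec.~4]{LXZ}.

\begin{lemma}\label{lem:commute}
The saddle maps of disjoint bands $\beta,\beta'$ commute.
\end{lemma}

\begin{proof}
If some orientation is compatible with both bands, take it as the reference. The maps $\cL_\beta$ and $\cL_{\beta'}$ then commute by \eqref{eq:L}.

Otherwise we show that $F^U_{\beta'}F^U_\beta=0$, and the other composite vanishes by symmetry. We may assume that $\beta$ is not twisted for $C$ and that $\beta'$ is not twisted for $C_\beta$. Choose $r$ compatible with $\beta$. Then $r_\beta$ is incompatible with $\beta'$, so $\beta'$ joins two distinct components of $C_\beta$. Both of them meet $\beta^*$, since otherwise we could reverse $r$ on one of them.

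These two components are not both trivial. If they were, $\beta^*$ and $\beta'$ would both lie in the region between them, and would be compatible with the same orientations. So we may reverse $r_\beta$ on a nontrivial one. This gives a reference orientation for $\beta'$ and does not change $\iota_{r_\beta}$. The composite is thus induced by $\cL_{\beta'}\cL_\beta$, which is zero because no state is compatible with both bands.
\end{proof}

Now suppose a curve $C$ is transverse to a cut system $Y$, and fix a ray pattern on $C\cap Y$. Cutting along $Y$ gives a curve $C'$, whose new ends are directed by the pattern. Every state of $C'$ is a state of $C$. This defines the \emph{joining map}, $F(C')[U]\to F(C)[U]$.

\begin{lemma}\label{lem:join}
The joining map commutes with the saddle map of any band $\beta$ disjoint from $Y$.
\end{lemma}

\begin{proof}
No component of $Y$ lies inside a disk $\DD_\gamma$. So a circle disjoint from $Y$ is trivial before cutting if and only if it is trivial afterwards, with the same disk. By Lemma~\ref{lem:circles}(a), every trivial circle created by joining receives the state $x$. Hence \eqref{eq:iota} intertwines the joining map with the map $[o]\mapsto[o]$. The latter commutes with $\cL_\beta$. This proves the lemma when $\beta$ is not twisted for $C$.

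If $\beta$ is twisted for $C$, then the surgery on $C'$ involves no trivial circle, and no state of $C'$ is compatible with $\beta$. Both saddle maps are then zero.
\end{proof}

Let $D$ be a diagram on $\Sigma$ of an oriented link $L$, with $n_+$ positive and $n_-$ negative crossings. Apply $F$ to the cube of resolutions, insert the usual signs, and lower the homological degree by $n_-$. This gives a complex $\CKh(D)$. Its homology is the link invariant $\Kh(L)$ of \cite[Sec.~5]{LXZ}. It is graded by $H_1(\Sigma;\Z)$, through the homology classes of states. The algebraic intersection number of a state with a component of $Z$ is called its \emph{flux} through that component.

\subsection{Tangle bimodules}\label{sec:bimodules}
Given a flat tangle $T\subset\Sigma_Z$, attach a strip containing a cup diagram $a$ along the bottom and a strip containing a cap diagram $\bar b$ along the top. Call the resulting curve $aT\bar b$. Put
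\[A=A_Z:=\bigoplus_{a,b}F(a\bar b),\qquad \cM_T:=\bigoplus_{a,b}F(aT\bar b),\qquad \cM_T^U:=\cM_T[U].\]
Basepoints lie in $\Sigma_Z$, and never in the attached strips.

Suppose a curve ends in $\bar b$ in one strip and in $b$ in another. \emph{Contraction along $b$} is the following composite. First glue the free ends of the two strips and apply the joining map to the rays. Then, for each cap of $\bar b$, apply the saddle map that replaces this cap and its mirror cup by two vertical segments. Each cap is treated after those enclosing it. Finally shrink the resulting vertical strands.

Any two permitted orders of the saddles differ by exchanges of consecutive disjoint bands. So contraction is well-defined, by Lemma~\ref{lem:commute}. It gives a product
\[F(a\bar b)\ot F(b\bar c)\to F(a\bar c)\]
on $A$, and left and right actions of $A$ on $\cM^U_T$ and $\cM_T$. A product is zero when the two middle diagrams differ. Contracting the top of $aT\bar a$ with its own bottom gives the \emph{gluing map}
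\[\Phi^U:\cM_T^U\to F(\widehat T)[U],\]
which we extend by zero on the summands with $a\ne b$. Its value at $U=1$ is denoted by $\Phi$.

Each circle along which we glue is parallel to a circle of $Z$, so it bounds no disk. Lemmas~\ref{lem:commute} and~\ref{lem:join} therefore show that contractions in different places commute with each other, and with saddle maps inside $\Sigma_Z$. This gives associativity and the bimodule axioms. It shows that saddles in $\Sigma_Z$ induce bimodule maps commuting with $\Phi^U$. It also gives
\[\Phi^U(\alpha m)=\Phi^U(m\alpha),\]
since both sides are obtained by contracting $\alpha\ot m$ in the same two places. Hence $\Phi^U$, extended by zero in positive Hochschild degree, is a chain map $CC(A,\cM^U_T)\to F(\widehat T)[U]$.

Let $e_a$ be the state of $a\bar a$ in which every circle is labeled $\one$. When we multiply by $e_a$, each saddle absorbs one of these circles through a band attached from outside. The circle has $u_\gamma=1$, so by rules (1)--(3) the state of the other component is unchanged. The $e_a$ are thus orthogonal idempotents whose sum acts as the identity.

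The \emph{flux} of $a$ through a component of $Z$ is the number of its $\wedge$ rays minus the number of its $\vee$ rays there. The algebra $A$ is a product of blocks indexed by the fluxes.

For an oriented tangle diagram $T$ on $\Sigma_Z$, let $\cM_T$ be the complex of bimodules obtained from the cube of resolutions, with the same signs and shift as above.

\begin{proposition}
The quasi-isomorphism type of $\cM_T$ is unchanged by isotopies rel boundary and by Reidemeister moves in $\Sigma_Z$.
\end{proposition}

\begin{proof}
Isotopies transport states and bands. As observed in \cite[Sec.~5]{LXZ}, the proof of Reidemeister invariance in \cite[Sec.~3.5]{BN02} uses only three properties of the saddle maps. Disjoint saddles commute. Absorbing a small circle labeled $\one$ is the identity. Splitting off a small circle and taking the coefficient of $x$ is the identity. These hold here by Lemmas~\ref{lem:table} and~\ref{lem:commute}.

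The subcomplexes and maps in that proof are defined using saddles at crossings and labels of small circles inside the disk of the move. So they respect both actions of $A$.
\end{proof}

\begin{remark}\label{rem:CK}
Let $Z$ be one arc with $n$ marked points. An arc of $a\bar b$ with both ends at the bottom, or both at the top, makes half a clockwise turn. A band on the right lowers total rotation by one turn. So rule (5) is nonzero exactly when the band joins two oppositely directed arcs that cross the strip. Our rules are then the surgery rules of \cite[Sec.~6]{BS}.

The block of flux $n-2k$ is therefore $A^{k,n-k}$. For $k=1$ this is the Khovanov--Seidel algebra. When $\Sigma_Z$ is a square, $\cM_T$ is the Chen--Khovanov complex, drawn with rays in place of platforms.
\end{remark}

\subsection{Gradings}\label{sec:gradings}

\begin{lemma}\label{lem:homog}
Let $s,\omega\in\R$, and let $\rho$ be a real function on the states of $C$ and of $C_\beta$. Suppose that:
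\begin{enumerate}
\item[(i)] changing the state of a trivial circle $\gamma$ from $\one$ to $x$ lowers $\rho$ by $2s+2\omega|P\cap\DD_\gamma|$;
\item[(ii)] $\rho(o_\beta)=\rho(o)-s$ if $\beta$ is on the right of $o$, and $\rho(o_\beta)=\rho(o)+s$ if it is on the left.
\end{enumerate}
Then $F^U_\beta$ is homogeneous of degree $-s$ when $\deg U=2\omega$.
\end{lemma}

\begin{proof}
Put $\deg[o]=\rho(o)$ and $\deg h=-2s$. The embeddings \eqref{eq:iota} have degree $0$, and \eqref{eq:L} has degree $-s$.
\end{proof}

Choose a metric on $\Sigma$, a nowhere vanishing vector field $\xi$ on $\Sigma-P$, and a closed $1$--form $\theta$ on $\Sigma-P$. Near $Z$ we arrange that the metric is a product, that $\xi$ is invariant under vertical translation, and that $\theta$ is pulled back from $Z$. This requires only a homotopy of $\xi$ and an exact change of $\theta$. All three then extend over the attached strips. Define
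\[\rho(o):=\mathrm{rot}_\xi(o)+\int_o\theta,\]
where $\mathrm{rot}_\xi$ counts the turns of the tangent vector relative to $\xi$. This function is additive under joining. It is unchanged by isotopies fixed near the endpoints, and by vertical shrinking of strips.

Suppose that, for a small counterclockwise loop around each $p\in P$,
\begin{equation}\label{eq:residue}
\oint_p\theta=\omega+\mathrm{ind}_p\,\xi.
\end{equation}
By the Poincar\'e--Hopf theorem, a counterclockwise trivial circle then has $\rho=1+\omega|P\cap\DD_\gamma|$. A clockwise one has the opposite value. A band on the right lowers $\mathrm{rot}_\xi$ by one, and a band on the left raises it by one. So Lemma~\ref{lem:homog} applies with $s=1$.

Give a state $o$ of $a\bar b$ or $aT\bar b$ the degree
\[\rho(o)-\tfrac12(|a|+|b|),\]
and give a state of $\widehat T$ the degree $\rho(o)$. Contraction along $b$ uses $|b|$ saddles. It follows that \emph{$A$ is a graded ring, $\cM^U_T$ is a graded bimodule with $\deg U=2\omega$, and $\Phi^U$ preserves degree}. If $\xi$ is vertical and $\theta=0$ near $Z$, the degree of $(a\,\nu\,\bar b)$ is minus its number of clockwise cups and caps.

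When $\Sigma$ is connected and has boundary, we may take $P=\emptyset$. Adding the homological degree and $n_+-n_-$ to these degrees gives a \emph{quantum grading} on $\CKh(D)$ and $\cM_T$. Changing $(\xi,\theta)$ changes the grading of $\CKh(D)$ by a linear function of the $H_1$--grading, and every linear function arises in this way. A planar annulus with the constant vector field and $\theta=0$ gives the usual quantum grading.

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact connected oriented surface other than the closed torus, and $Z\subset\Sigma$ a cut system. Let $D$ be a diagram of an oriented link $L\subset\Sigma\times I$, transverse to $Z$ and with no crossings on $Z$. Let $T$ be obtained by cutting $D$ along $Z$. Then the gluing map induces isomorphisms
\[\cQ(\cM_T)\cong\CKh(D)\qquad\text{and}\qquad HH(A_Z,\cM_T)\cong\Kh(L),\]
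the first being an isomorphism of complexes. They preserve the homological grading, and they match the blocks of $A_Z$ with the fluxes through the components of $Z$. If $\partial\Sigma\ne\emptyset$, they preserve every quantum grading of Section~\ref{sec:gradings}. The same holds over any commutative coefficient ring.
\end{theorem}

\begin{remark}
By Remark~\ref{rem:CK}, the block of flux $n-2$ for a closed $n$--braid in the annulus gives \cite[Thm.~5.1]{AGW}. The mirror in that statement comes from the crossing convention of \cite{KS}.
\end{remark}

\begin{proof}
The gluing maps at the vertices of the cube commute with the edge maps, so they define a chain map $CC(A,\cM_T)\to\CKh(D)$. By Proposition~\ref{prop:flat} below, the map at each vertex is a homotopy equivalence, and it remains one after any change of coefficients. Taking $HH_0$ at each vertex gives the first isomorphism. The finite filtration by cube degree gives the second. The statements about gradings follow from the construction of $\Phi$ and from Section~\ref{sec:gradings}.
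\end{proof}

\begin{proposition}\label{prop:flat}
Suppose that $\Sigma$ has no closed component, or is closed and connected with $\chi(\Sigma)<0$. For every flat tangle $T\subset\Sigma_Z$, the map
\[\Phi:CC(A,\cM_T)\to F(\widehat T)\]
is a homotopy equivalence of complexes of abelian groups.
\end{proposition}

\begin{proof}
Choose $P$ with a point in every component of $\Sigma_Z-T$, and choose a nowhere vanishing vector field $\xi$ on $\Sigma-P$.

If $\Sigma$ has no closed component, the periods of a closed form around the points of $P$ can be prescribed freely. So we can solve \eqref{eq:residue} with $\omega=1$. If $\Sigma$ is closed, the only constraint is that the periods sum to zero, that is,
\[\omega|P|+\chi(\Sigma)=0.\]
So \eqref{eq:residue} again has a solution with $\omega>0$.

The cone $E$ of $\Phi^U$ is thus a complex of finitely generated free graded $\Z[U]$--modules with $\deg U>0$. By Proposition~\ref{prop:degenerate}, $E/UE$ is acyclic. By Lemma~\ref{lem:Nak}(a), $E$ is contractible. Now set $U=1$.
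\end{proof}

\begin{proposition}\label{prop:degenerate}
Suppose that $P$ meets every component of $\Sigma_Z-T$, and put $\cM^0_T:=\cM_T^U/U\cM_T^U$. Then the gluing map at $U=0$,
\[\Phi^0:CC(A,\cM_T^0)\to F(\widehat T),\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
If a circle contains a piece of $T$, any disk that it bounds contains a component of $\Sigma_Z-T$, and hence a basepoint. So at $U=0$, every component containing a piece of $T$ is treated as nontrivial.

\medskip\noindent\textbf{Step 1: The action of $A$.}
Let $m$ be a state of $aT\bar b$. Let $o$ be its restriction to $T$, and put $\lambda=\lambda(o)$. We follow the contraction that computes $\alpha m$, where $\alpha=(a'\,\nu\,\bar a)$.

Each band has a foot on a cup of $a$, and this cup is attached to $T$. Each component produced by the band contains a vertical segment leading to $T$. So the only trivial circles that occur are the trivial circles of $a'\bar a$ that have not yet been touched. Each saddle therefore acts in one of two ways.
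\begin{itemize}
\item If its cap lies on such a circle, rule (3) applies. The result is zero if the circle is labeled $x$. Otherwise the circle is absorbed, and takes the orientation that matches the cup.
\item In all other cases, rule (5) applies or the band is twisted. The band is on the right at both feet exactly when the cap and the cup are both counterclockwise. In that case all orientations are retained. Otherwise the result is zero.
\end{itemize}
The orientation of $T$ never changes, and this procedure refers only to $\alpha$ and $\lambda$. Thus $\alpha m$ is either zero or the state of $a'T\bar b$ that restricts to $o$. Which of these occurs depends only on $\alpha$ and $\lambda$.

\medskip\noindent\textbf{Step 2: Cell modules.}
Let $V(\lambda)$ be the free abelian group on symbols $v_a$, one for each cup diagram $a$ oriented by $\lambda$. Let $A$ act by the procedure of Step~1. This is a left module, since it is a summand of the left module $\cM^0_T$ when $T$ is the vertical tangle in a strip.

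Reflecting top to bottom and reversing all curves preserves weights and all of our rules. So we also have right modules $W(\mu)$, with bases $w_b$. By Step~1 and its reflection,
\begin{equation}\label{eq:split}
\cM_T^0\cong\bigoplus_oV(\lambda(o))\ot W(\mu(o))
\end{equation}
as bimodules, where $o$ ranges over the orientations of $T$.

We claim that in $V(\lambda)$,
\begin{equation}\label{eq:generator}
(a\,\nu\,\bar a_\lambda)\,v_{a_\lambda}=\begin{cases}v_a&\text{if }\nu=\lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $\nu=\lambda$, all the caps and cups being contracted are counterclockwise. By Lemma~\ref{lem:circles}(b), so are all trivial circles of $a\bar a_\lambda$. Hence no saddle gives zero.

Conversely, suppose the product is nonzero. By Step~1, $\lambda$ orients $a$ and agrees with $\nu$ on the nontrivial components of $a\bar a_\lambda$. The trivial components are counterclockwise for $\nu$ by Step~1, and for $\lambda$ by Lemma~\ref{lem:circles}(b). So $\nu=\lambda$.

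\medskip\noindent\textbf{Step 3: Projective modules.}
Put $e_\lambda:=e_{a_\lambda}$. By \eqref{eq:generator}, the map $Ae_\lambda\to V(\lambda)$ sending $e_\lambda$ to $v_{a_\lambda}$ is onto. Its kernel $K_\lambda$ is spanned by the states $(a\,\nu\,\bar a_\lambda)$ with $\nu\ne\lambda$.

The left action, and Step~1, involve only the bottom copy of $Z$. So they also apply to the tangle $\bar a_\lambda\subset Z\times[0,1]$, with a basepoint in each complementary region. This gives a left $A[U]$--module $N$. Its value at $U=1$ is $Ae_\lambda$. Its value at $U=0$ is $\bigoplus_\nu V(\nu)$, summed over the weights $\nu$ that orient $a_\lambda$.

For each cap of $\bar a_\lambda$, count the basepoints beneath it, with sign $+$ if the cap is counterclockwise and $-$ otherwise. Let $\rho_0$ be the sum over all caps. The saddles defining the left action do not touch these caps, so condition (ii) of Lemma~\ref{lem:homog} holds with $s=0$. Each basepoint can be joined to the top boundary by a path that crosses only the caps above it, once each. Counting intersections with these paths shows that a counterclockwise trivial circle contributes to $\rho_0$ the number of basepoints it encloses. So condition (i) holds with $\omega=1$.

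Thus $\rho_0$ grades $N$, with $A$ in degree $0$ and $U$ in degree $2$. After setting $U=1$, the states with $\rho_0\le d$ span a submodule of $Ae_\lambda$, and the associated graded module is $N/UN$. Intersect this filtration with $K_\lambda$ and refine it. We obtain a filtration of $K_\lambda$ in which $V(\nu)$ occurs once for each $\nu$ in
\[S_\lambda:=\{\nu\ne\lambda\mid\nu\text{ orients }a_\lambda\}.\]

\medskip\noindent\textbf{Step 4: Orthogonality.}
We apply Lemma~\ref{lem:Tor} to $W=W(\mu)$. Condition (i) is Step~3. The group $We_\lambda$ has basis $w_{a_\lambda}$ if $\mu$ orients $a_\lambda$, and is zero otherwise. This gives (ii).

For (iii), note that $W\ot_AV(\lambda)$ is a quotient of $We_\lambda$, so we may assume that $\mu$ orients $a_\lambda$. By the reflection of \eqref{eq:generator}, its generator is
\[w_{a_\lambda}\ot v_{a_\lambda}=w_{a_\mu}(a_\mu\,\mu\,\bar a_\lambda)\ot v_{a_\lambda}=w_{a_\mu}\ot(a_\mu\,\mu\,\bar a_\lambda)v_{a_\lambda}.\]
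This vanishes for $\mu\ne\lambda$, by \eqref{eq:generator}.

By Lemma~\ref{lem:Tor}, \eqref{eq:HHTor} and \eqref{eq:split}, the group $HH_j(A,\cM^0_T)$ is zero for $j>0$. For $j=0$ it is free, with one generator $m_o$ for each orientation $o$ satisfying $\lambda(o)=\mu(o)$. If $\lambda$ is this common weight, $m_o$ is the state of $a_\lambda T\bar a_\lambda$ that extends $o$.

\medskip\noindent\textbf{Step 5: The gluing map.}
The orientations with $\lambda(o)=\mu(o)$ are exactly the states of $\widehat T$. In the contraction computing $\Phi^0(m_o)$, every component contains a piece of $T$, and every cap and cup is counterclockwise. So each saddle follows rule (5) with the band on the right, and $\Phi^0(m_o)=o$. Thus $\Phi^0$ takes a basis of $HH_0$ to a basis of $F(\widehat T)$.
\end{proof}

\begin{corollary}
Keep the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] Suppose $Z$ separates $\Sigma$ into a lower and an upper part, containing tangles $T_1$ and $T_2$. Then $\Kh(L)$ is the homology of $\cM_{T_1}\ot^{\mathbf L}_{A_Z}\cM_{T_2}$.
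\item[(b)] Suppose $Z=Z'\sqcup Z''$, with both parts nonempty, and let $T''$ be obtained from $T$ by regluing along $Z'$. Then $CC(A_{Z'},\cM_T)$ is quasi-isomorphic to $\cM_{T''}$ as a complex of $A_{Z''}$--bimodules.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\cM_T$ is the tensor product over $\Z$ of the complex of left modules $\cM_{T_2}$ and the complex of right modules $\cM_{T_1}$. Its Hochschild complex is their two-sided bar complex.

In (b), contraction along $Z'$ commutes with the actions of $A_{Z''}$. For cup diagrams $a,b$ on $Z''$, apply Proposition~\ref{prop:flat} to each resolution of $aT''\bar b$, with cut system $Z'$.
\end{proof}

\section{The torus, Asaeda--Przytycki--Sikora homology, and the equivariant theory}\label{sec:further}

\subsection{The closed torus}
On the closed torus, equation \eqref{eq:residue} forces $\omega=0$, and the theorem itself fails. To repair it, fix one basepoint away from $D\cup Z$. The maps $F_\beta^U$ then give complexes $\CKh^U(D)$ and $\cM^U_T$ over $\Z[U]$, which specialize at $U=1$ to $\CKh(D)$ and $\cM_T$.

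\begin{theorem}\label{thm:torus}
Let $\Sigma$ be the closed torus.
\begin{enumerate}
\item[(a)] Suppose $Z$ is one circle, and $L$ consists of two parallel circles that each meet $Z$ once. Then $HH(A_Z,\cM_T)\not\cong\Kh(L)$.
\item[(b)] For every $Z$ and $D$, the map $\Phi^U:CC(A_Z,\cM_T^U)\to\CKh^U(D)$ becomes a quasi-isomorphism over $\Z[[U]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\Kh(L)=\Z^4$ and $\cM_T=A$. There are four cup diagrams: two with two rays, and two, say $a$ and $b$, with one cup. Grade $A$ by the number of clockwise cups and caps. Degree $0$ is spanned by the four idempotents. Degree $1$ is spanned by the states of the nontrivial circles $a\bar b$ and $b\bar a$. Degree $2$ is spanned by the clockwise states $x_a$ and $x_b$ of $a\bar a$ and $b\bar b$.

The coefficient of each idempotent is a trace on $A$. By rule (4),
\[(a\,\lambda\,\bar b)(b\,\mu\,\bar a)=\delta_{\lambda\mu}x_a,\qquad(b\,\mu\,\bar a)(a\,\lambda\,\bar b)=\delta_{\lambda\mu}x_b.\]
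So the sum of the coefficients of $x_a$ and $x_b$ is a fifth, independent, trace. Hence $HH_0(A,A)$ has rank at least $5$.

(b) At each vertex of the cube, $\Phi^U$ reduces modulo $U$ to the gluing map of the torus with one hole. That map is a quasi-isomorphism by Proposition~\ref{prop:flat}. Apply Lemma~\ref{lem:Nak} to the cone of $\Phi^U$, and filter by cube degree.
\end{proof}

We have not determined the numerical values of $U$ at which the conclusion of (b) persists.

\subsection{Asaeda--Przytycki--Sikora homology}
The complex computing $\Sigma\Kh_t$ is obtained from $\CKh(D)$ by multiplying rule (5) by $t$ \cite[Sec.~3]{LXZ}. For a state of a resolution, let $j$ be its homological degree, plus the number of circles labeled $\one$, minus the number labeled $x$. Up to an overall shift, this is the quantum grading of the Asaeda--Przytycki--Sikora homology, $\Sigma\Kh_0$.

Rules (1)--(4) preserve $j$, and rule (5) raises it by one. So for invertible $t$, multiplying each state by $t^j$ identifies $\Sigma\Kh_1$ with $\Sigma\Kh_t$.

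\begin{proposition}\label{prop:APS}
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem~\ref{thm:main}, there is a spectral sequence from $\Sigma\Kh_0(L)$ to $HH(A_Z,\cM_T)$.
\item[(b)] Let $\Sigma$ be a disk with four holes. Let $Z$ be an arc with four marked points that has two holes on each side, and let $B$ be the block of $A_Z\ot\Q$ of flux zero. One cannot assign bounded complexes $N(T_1)$ and $N'(T_2)$ of finitely generated graded projective $B$--modules to the flat tangles on the two sides so that
\[H^*\bigl(N(T_1)\ot_BN'(T_2)\bigr)\cong\Sigma\Kh_0(T_1\cup T_2;\Q)\]
as bigraded vector spaces for all $T_1$ and $T_2$.
\end{enumerate}
\end{proposition}

Only flux zero is relevant in (b), since $Z$ separates. The algebra $B$ is quasi-hereditary \cite{BS}, so such complexes represent every object of its bounded derived category.

\begin{proof}
For (a), filter $\CKh(D)$ by $j$ and apply Theorem~\ref{thm:main}. (For planar surfaces, a spectral sequence from $\Sigma\Kh_0$ to $\Kh$ appears in \cite{Win}.)

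For (b), note that $B$ has $\binom42=6$ indecomposable projective modules up to shift. So the matrix of graded Euler characteristics of the left side has rank at most $6$ over $\Q(q)$. On the right side, each trivial circle contributes a factor $\delta=q+q^{-1}$, and each nontrivial circle contributes a factor $2$. We exhibit a submatrix of rank $8$.

On each side of $Z$, let $s_{ik}$, for $i,k\in\{0,1\}$, have arcs joining the points $1,2$ and $3,4$, which cut off $i$ and $k$ holes respectively. Let $n_{lm}$, for $lm\in\{00,10,11,21\}$, have arcs joining $1,4$ and $2,3$, which cut off $l$ and $m$ holes respectively.

Two tangles of the same type close up to two circles. Each of these is trivial exactly when neither of its arcs cuts off a hole. The tangles $s_{ik}$ and $n_{lm}$ close up to one circle, which encloses $i+k+l-m$ holes.

Put $d=\delta-2$, and use on both sides the basis
\begin{gather*}
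s_{00}-s_{01}-s_{10}+s_{11},\quad n_{00}-n_{10},\quad n_{11}-n_{21};\qquad s_{11},\quad n_{21};\\
s_{01}-s_{11},\quad s_{10}-s_{11},\quad n_{10}-n_{21}.
\end{gather*}
The matrix becomes
\[\begin{pmatrix}d^2&d&d\\d&d\delta&0\\d&0&0\end{pmatrix}\oplus\begin{pmatrix}4&2\\2&4\end{pmatrix}\oplus 2d\,I_3.\]
Its determinant is $-96\,\delta\,d^6\ne0$.
\end{proof}

\subsection{The equivariant theory}
Suppose the regions of $\Sigma-D$ have been given a checkerboard coloring. This is always possible when $\Sigma$ is planar. The coloring passes to the resolutions of $D$ and to $Z-\Delta$, and it extends over all cup and cap diagrams.

Orient every curve as the boundary of the black regions. This reference orientation is compatible with every band we have used. So we may set $U=1$ and keep $h$ in Lemma~\ref{lem:table}, and the proofs of Lemmas~\ref{lem:commute} and~\ref{lem:join} apply without setting $h=0$. We obtain a $\Z[h]$--algebra $A^h$, a complex of bimodules $\cM^h_T$, a complex $\CKh^h(D)$, and a gluing map $\Phi^h$.

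To compare with \cite{Akh}, extend scalars to $\Z[\alpha_0,\alpha_1]$ by $h=\alpha_1-\alpha_0$. Identify $x$ with $X-\alpha_0$ when $\epsilon_\gamma=1$, and with $X-\alpha_1$ when $\epsilon_\gamma=-1$. Rules (1) and (2) at $U=1$ become the multiplication and comultiplication of
\[\Z[\alpha_0,\alpha_1,X]/\bigl((X-\alpha_0)(X-\alpha_1)\bigr).\]
On a disk with one basepoint, setting $U=0$ extracts the part that preserves the annular grading. The two bases alternate along the circles that enclose the basepoint. This is Akhmechet's construction. So on the annulus, $\CKh^h(D)$ gives his equivariant complex.

\begin{theorem}\label{thm:equivariant}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $D$ is checkerboard colored. Then, with $\Z[h]$ as the ground ring,
\[\cQ(\cM_T^h)\cong\CKh^h(D)\qquad\text{and}\qquad HH(A^h,\cM_T^h)\cong H^*(\CKh^h(D)).\]
\end{theorem}

\begin{proof}
As before, it suffices to show that the cone of $\Phi^h$ is acyclic when $T$ is flat. It is acyclic modulo $h$, by Proposition~\ref{prop:flat}. By Lemma~\ref{lem:Nak}(b), with $h$ in place of $U$, it remains to show that it is acyclic after inverting $h$.

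Once $h$ is inverted, the embeddings \eqref{eq:iota} are isomorphisms. By \eqref{eq:L},
\[[a\,\lambda\,\bar b]\,[b\,\mu\,\bar c]=\delta_{\lambda\mu}\,z_{b,\lambda}\,[a\,\lambda\,\bar c],\]
where $z_{b,\lambda}$ is a product of factors $\pm h$, one for each clockwise cup of $b$. So the elements $z_{b,\lambda}^{-1}[a\,\lambda\,\bar b]$ are matrix units, and $A^h[h^{-1}]$ is a product of matrix algebras, one for each weight.

The higher Hochschild homology therefore vanishes. With $f_\lambda=[a_\lambda\,\lambda\,\bar a_\lambda]$, we have
\[HH_0=\bigoplus_\lambda f_\lambda\,\cM_T^h[h^{-1}]\,f_\lambda.\]
This module has as a basis the elements $[m_o]$, where the states $m_o$ are those of Step~4 in the proof of Proposition~\ref{prop:degenerate}. All the bands in the contraction of $m_o$ are on the right, so $\Phi^h[m_o]=[o]$. These elements form a basis of $F(\widehat T)[h^{\pm1}]$.
\end{proof}

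\end{document}
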